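# ac driven sine-Gordon kinks: dynamics and stability over exponentially long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ac driven sine-Gordon equation on the line without any collective coordinate truncation. For a force of small frequency $\delta$ and amplitude $O(\delta)$, we prove that a kink adapted to the force obeys the relativistic velocity law of Quintero and Sánchez, up to $O(\delta^2)$, for times of order $e^{a/\delta}$. Their condition separating dc from oscillatory motion receives no correction at any order in $\delta$. The drift velocity does, and we find its leading correction in closed form. With damping as weak as $e^{-a/\delta}$ the law holds for all time. The kink center then converges to a periodic function, so dc motion is exactly absent.

## 1 Introduction

Topological solitons owe much of their usefulness to the possibility of treating them as particles. The usual testing ground for this idea is the sine-Gordon (sG) equation, which describes fluxons in long Josephson junctions and models dislocations and domain walls [1]. With losses and a uniform ac bias it reads

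$$\phi_{tt}-\phi_{xx}+\sin\phi=-\beta\phi_t+f(t),\qquad f(t)=\epsilon\sin(\delta t+\delta_0).\tag{1}$$

McLaughlin and Scott [2] reduced such problems to ordinary differential equations for the kink center $X$ and velocity $u$. Olsen and Samuelsen [3] found dc motion of slow undamped kinks for a particular phase $\delta_0$. Quintero and Sánchez [4] then solved the reduced equations at all velocities. With $\gamma=(1-u^2)^{-1/2}$ and $P=8\gamma u$, their law is

$$\dot P+\beta P=-2\pi f,\qquad u=\frac{P}{\sqrt{64+P^2}},\qquad \dot X=u .\tag{2}$$

They concluded that a damped kink never drifts, and that an undamped kink drifts unless

$$\frac{u(0)}{\sqrt{1-u(0)^2}}=\frac{\pi\epsilon}{4\delta}\cos\delta_0 .\tag{3}$$

Both conclusions neglect radiation. They were tested by simulations with $\delta=0.1$ and $\epsilon,\beta\le\delta$.

Later work showed that biharmonic forces move damped kinks [5]. Goldobin, Malomed and Ustinov [6] found, by simulation and perturbation theory, that on a ring a single harmonic with $\delta$ of order one also does so, through the kink's own radiation. The symmetry of the force is therefore not enough to exclude drift.

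On the rigorous side, Stuart [7] justified modulation equations for times $O(1/\epsilon)$, for perturbations that are square integrable across the kink. Mashkin [8] treated static, spatially decaying forces, partly by iteratively deforming the kink family. For Schrödinger solitons in a small static potential, Bambusi and Maspero [9] controlled an effective energy over every polynomial time scale. None of these results covers (1). Moreover, when $\epsilon\sim\delta$ a time $O(1/\epsilon)$ contains only a bounded number of periods, too few to establish dc motion.

Here we work with the full equation for $\delta$ small, $\epsilon=O(\delta)$ and $0\le\beta\le\delta$. The kink velocity may thus oscillate by an amount of order one. We prove:

i) Law (2) holds for exponentially long times, and for all time if the damping exceeds an exponentially small threshold (Theorem 1).

ii) Without damping, (3) is the exact condition for the drift velocity to vanish, and that velocity has an explicit second-order correction (Theorem 2).

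iii) With damping above the threshold, the kink center becomes periodic (Theorem 3).

The initial state must be close to a *dressed kink*, constructed below. An unperturbed kink qualifies if the force is ramped up smoothly (and, when $\beta>0$, the kink starts at rest). The abrupt start used in [4] is not covered on these time scales.

Energy estimates lose a factor $e^{C\epsilon t}$, because an accelerating kink Doppler shifts the phonons. We therefore control the *number* of phonons. Our tools are Neishtadt's exponentially accurate iteration [10], the superadiabatic projections of Berry, Nenciu, Joye and Pfister [11], and the classical positivity of the wave action (Krein signature).

Section 2 constructs the dressed kink and proves its stability. Section 3 treats the ac force, first without and then with damping, and Sec. 4 gives our conclusions. Appendix I proves a spectral lemma, and Appendix II computes the drift velocity.

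## 2 Dressed kink approach

### 2.1 Kink dynamics

We write $K(y)=4\arctan e^y$, $K_u(y)=K(\gamma y)$ and $\langle g,h\rangle=\int gh\,dy$, without complex conjugation. The operator

$$L_u=-\gamma^{-2}\partial_y^2+\cos K_u$$

has spectrum $\{0\}\cup[1,\infty)$ and kernel spanned by $K_u'$. Antikinks are obtained by $x\to-x$.

We consider solutions $\phi=\Theta(t)+\Psi(x,t)$, where $\ddot\Theta+\beta\dot\Theta+\sin\Theta=f$ and $(\Psi-K,\Psi_t)\in H^2\times H^1$. Then

$$\Psi_{tt}+\beta\Psi_t-\Psi_{xx}+\sin(\Theta+\Psi)-\sin\Theta=0.\tag{4}$$

These solutions are global, since the nonlinearity is Lipschitz. Multiplying (4) by $\Psi_x$ shows that the total momentum

$$P=-\langle\Psi_t,\Psi_x\rangle-2\pi\dot\Theta$$

obeys the first equation in (2) exactly. We *define* $u(t)$ by the second equation. What has to be proved is that the kink survives and satisfies the third.

In this section the force need not be periodic. Fix $P_*>0$, let $D_R=\{t\in\mathbb C:\operatorname{dist}(t,[0,\infty))<R\}$, and assume:

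**(H)** The real force $f$ extends holomorphically to $D_R$. On $D_R$ we have $|f|,|\dot f|\le\mu$, and $P(t)$ stays within distance $\varrho$ of $[-P_*,P_*]$. Also $0\le\beta\le\mu$.

Throughout, $\varrho$, $\mu$ and $1/R$ lie below thresholds that depend only on $P_*$. The constants in $C$, $O(\cdot)$ and $\simeq$ also depend only on $P_*$. We put $\sigma=e^{-a_0R}$, where $a_0>0$ may be decreased finitely many times.

**Lemma 1.** *Let $S(t,r)$ be a bounded holomorphic map from $D_R$ times a fixed ball about $0$ in a Banach space $F$ into a Banach space $E$, with $\partial_tS(t,0)=O(\mu)$. Let $B(z,\dot z)\in F$ be bounded and either linear in $\dot z$ alone or bilinear. Then there is a holomorphic $r(t)$ on $D_{R/2}$ such that $z=S(t,r(t))$ satisfies*

$$r=O(\mu),\qquad r-B(z,\dot z)=O(\mu\sigma).$$

*Proof.* Put $r^{(0)}=0$, $z^{(n)}=S(t,r^{(n)})$ and $r^{(n+1)}=B(z^{(n)},\dot z^{(n)})$. Then $r^{(1)}=O(\mu)$. While the iterates stay in the half ball, Cauchy's estimate gives

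$$\sup_{D_{R-(n+1)\ell}}\|r^{(n+1)}-r^{(n)}\|\le\frac C\ell\sup_{D_{R-n\ell}}\|r^{(n)}-r^{(n-1)}\|.$$

Take $\ell=2C$. The differences halve at each step, so all iterates are $O(\mu)$ and do stay in the half ball. Stop at $n=\lfloor R/2\ell\rfloor-1$. ∎

The construction is local: $z(t)$ depends only on the data in the disc $|t'-t|<R$, continuously, and the bounds hold disc by disc. It also preserves reality, periodicity, symmetries and holomorphic dependence on parameters.

We now seek $z=(\theta,\omega,\psi,\eta,c,\lambda)$, with $(\psi-K,\eta)\in H^3\times H^2$ and the other entries scalar. Given $r\in\mathbb C^2\times H^2\times H^1$, consider

$$\begin{aligned}
&\omega=r_1,\qquad f-\beta\omega-\sin\theta=r_2,\qquad \eta+c\psi_y=r_3,\\
&\psi_{yy}+c\eta_y-\beta\eta-\sin(\theta+\psi)+\sin\theta+\lambda K'=r_4,\\
&\langle\psi-K,K'\rangle=0,\qquad -\langle\eta,\psi_y\rangle-2\pi\omega=P .
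\end{aligned}\tag{5}$$

If $r=\partial_t(\theta,\omega,\psi,\eta)$ and $\lambda=0$, then $\theta+\psi(x-\int c\,dt,t)$ solves (1).

For $f=\beta=0$ and $r=0$, system (5) is solved by the free kink

$$z_0(u)=(0,0,K_u,-uK_u',u,0),\qquad P=8\gamma u .$$

The linearization there is invertible. Denote variations by hats. The first three equations give $\hat\omega,\hat\theta,\hat\eta$, and the fourth becomes

$$-L_u\hat\psi-2u\hat c\,K_u''+\hat\lambda K'=\text{a given function}.$$

Pairing with $K_u'$ fixes $\hat\lambda$. The fifth equation fixes the component of $\hat\psi$ along $K_u'$. The part of the solution proportional to $\hat c$ is $\hat c\,\partial_uz_0$. It changes the momentum by $8\gamma^3\hat c$, so the last equation fixes $\hat c$.

By the analytic implicit function theorem and compactness, (5) has a bounded holomorphic solution $z(P,f,\beta,r)$ on a fixed complex neighborhood of $[-P_*,P_*]\times\{0\}$. Since $\dot P,\dot f=O(\mu)$, Lemma 1 applies with $B=\partial_t(\theta,\omega,\psi,\eta)$. We call the resulting $z(t)$ the **dressed kink**. Using Cauchy's estimate for $z-z_0$, we have on $D_{R/4}$

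$$z=z_0(u(t))+O(\mu),\qquad \dot z=\dot u\,\partial_uz_0+O(\mu/R),\qquad r=\partial_t(\theta,\omega,\psi,\eta)+O(\mu\sigma).\tag{6}$$

Differentiating the last equation in (5), and using the first four, gives

$$\dot P=-\beta P-2\pi f-\lambda\langle K',\psi_y\rangle+O(\sigma).$$

Hence $\lambda=O(\sigma)$, and the dressed kink solves (1) up to $O(\sigma)$.

Its velocity is

$$c=u+O(\mu^2+\mu/R).\tag{7}$$

To see this, expand the solution of (5) to first order in $(f,\beta,r)$. By (6), up to $O(\mu/R)$ we have $r_1=r_2=0$, $r_3$ odd in $y$ and $r_4$ even. The other sources, $f(\cos K_u-1)$ and $\beta uK_u'$, are even. The linearized system is then solved with $\hat\psi$ even, $\hat\eta$ odd and $\hat c=0$, because such a variation does not change the momentum.

### 2.2 Radiation dynamics

We decompose the true solution, with $y=x-X(t)$, as

$$\Psi=\psi(y,t)+w_1(y,t),\qquad \Psi_t=\eta(y,t)+w_2(y,t),\qquad\langle w_1,K'\rangle=0 .\tag{8}$$

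The last condition reads $\langle\Psi(\cdot+X,t)-K,K'\rangle=0$. By the implicit function theorem it defines a $C^1$ center $X(t)$ as long as $w$ is small. The background error is $b=(\Theta-\theta,\dot\Theta-\omega)$.

Let $\|\cdot\|$ and $\|\cdot\|_1$ be the norms of

$$\mathcal H=H^{1/2}\times H^{-1/2},\qquad\mathcal H^1=H^{3/2}\times H^{1/2}.$$

With $\kappa=\dot X-c$ and $e=(\psi_y,\eta_y)$, equation (4) becomes

$$\begin{aligned}\dot w&=Aw+\kappa(e+w_y)+h,\\ Aw&=\big(cw_{1y}+w_2,\ \ w_{1yy}-\cos(\theta+\psi)w_1+cw_{2y}-\beta w_2\big).\end{aligned}\tag{9}$$

Here $h$ is the $O(\sigma)$ residual of the dressed kink minus $(0,q)$, where

$$q=\sin(\Theta+\psi+w_1)-\sin\Theta-\sin(\theta+\psi)+\sin\theta-\cos(\theta+\psi)w_1 .$$

Pointwise, $|q|\le C\big(w_1^2+|b||w_1|+|b||e^{i\psi}-1|\big)$. We use the embeddings $H^{1/2}\subset L^4$ and $L^2\subset H^{-1/2}$, and we differentiate $\langle w_1,K'\rangle=0$ in time. For small $w$ and $b$ this gives

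$$\|h\|\le C(\|w\|^2+|b|+\sigma),\qquad|\kappa|\le C(\|w\|+\sigma).\tag{10}$$

Similarly,

$$\dot b=A_0b+O(|b|^2+\sigma),\qquad A_0b=(b_2,\,-b_1\cos\theta-\beta b_2).$$

The wave action is the Hermitian form

$$G(w,\tilde w)=i\int(w_1^*\tilde w_2-w_2^*\tilde w_1)\,dy,$$

which is bounded on $\mathcal H$. Without the integral it is also defined on $\mathbb C^2$. Integration by parts gives, for real $t$ and $v\in\mathcal H^1$,

$$2\operatorname{Re}G(v,Av)=-\beta G(v,v),\qquad\operatorname{Re}G(v,v_y)=0.\tag{11}$$

The first identity also holds for $A_0$. Finally, the true and the dressed kink have the same momentum, so

$$-iG(e,w)=-\langle w_2,w_{1y}\rangle-2\pi b_2=O(\|w\|^2+|b|).\tag{12}$$

The next lemma, proved in Appendix I, isolates the positive frequencies.

**Lemma 2.** *There are projections $\Pi(t)$ on $\mathcal H$, smooth in $t\ge0$ and preserving $\mathcal H^1$, such that:*

*(a) $\Pi$ and $[\partial_y,\Pi]$ are $O(1)$, while $\dot\Pi-[A,\Pi]$ and $\Pi e$ are $O(\sigma)$;*

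*(b) $G(v,v)\simeq\|v\|^2$ on the range of $\Pi$;*

*(c) $\|w\|\le C(\|\Pi w\|+|G(e,w)|)$ for real $w$ with $\langle w_1,K'\rangle=0$.*

*There are also bounded $2\times2$ projections $\Pi_0(t)$ with $\dot\Pi_0-[A_0,\Pi_0]=O(\sigma)$ and $G(\Pi_0b,\Pi_0b)\simeq|b|^2$ for real $b$.*

Define

$$N=G(\Pi w,\Pi w)^{1/2},\qquad N_0=G(\Pi_0b,\Pi_0b)^{1/2}.$$

Thus $N^2$ measures the number of phonons. Suppose, slightly more generally than in (9), that $\dot w=Aw+\kappa_1e+\kappa_2w_y+h$ with real $\kappa_1,\kappa_2$. Then $v=\Pi w$ satisfies

$$\dot v=Av+\kappa_2v_y+(\dot\Pi-[A,\Pi])w+\kappa_1\Pi e-\kappa_2[\partial_y,\Pi]w+\Pi h .$$

By (11) and Lemma 2,

$$\dot N\le-\tfrac\beta2N+C\big(\sigma\|w\|+\sigma|\kappa_1|+|\kappa_2|\|w\|+\|h\|\big).\tag{13}$$

The point is that no term of size $\mu N$ appears.

By (12) and Lemma 2(c), $\|w\|\le C(N+N_0)$. Combining (10) and (13), and arguing in the same way for $b$, we obtain

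$$\dot N_0\le-\tfrac\beta2N_0+C(\sigma+N_0^2),\qquad\dot N\le-\tfrac\beta2N+C(\sigma+N_0+N^2).\tag{14}$$

**Theorem 1.** *There is $a>0$, depending only on $P_*$, with the following property. Assume (H), and let*

$$\|w(0)\|\le d,\qquad|b(0)|\le d^2,\qquad e^{-aR}\le d\le a .$$

*Then, as long as $\min(t,1/\beta)\le a/d$,*

$$\|w\|\le Cd,\qquad|b|\le Cd^2,\qquad|\dot X-c|\le Cd .\tag{15}$$

*In particular, $(\Psi,\Psi_t)$ stays within $C(\mu+d)$ in $\mathcal H$ of the free kink with velocity $u(t)$ and center $X(t)$, and*

$$|\dot X-u|\le C(\mu^2+\mu/R+d).$$

*If $\beta\ge d/a$, these bounds hold for all $t\ge0$.*

*Proof.* Take $a\le a_0/4$, so that $\sigma\le d^4$, and put $\tau=\min(t,1/\beta)$. Integrating (14) gives

$$N_0\le Cd^2+C\tau(d^4+\sup N_0^2),\qquad N\le Cd+C\tau(d^4+\sup N_0+\sup N^2),$$

with suprema over $[0,t]$. If $\tau\le a/d$ and $a$ is small, a continuity argument yields first $N_0\le Cd^2$ and then $N\le Cd$, with $C$ independent of $a$. In particular the decomposition (8) persists. The other claims follow from (6), (7) and (10). ∎

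We shall also need one more derivative. Write (9) as

$$\dot w=(\dot X\partial_y+A_\beta)w+\kappa e+(0,g)+O(\sigma),\qquad A_\beta w=(w_2,\,w_{1yy}-w_1-\beta w_2),$$

with

$$g=w_1-\sin(\Theta+\psi+w_1)+\sin\Theta+\sin(\theta+\psi)-\sin\theta .$$

Since $\psi$ is bounded and Lipschitz, the difference-quotient form of the $H^{1/2}$ norm gives $\|g\|_{H^{1/2}}\le C(\|w\|+|b|)$. The propagator $e^{tA_\beta}$ commutes with translations and is $O(e^{-\beta t/2})$ on $\mathcal H^1$, as one checks for each Fourier mode. Hence

$$\|w(t)\|_1\le Ce^{-\beta t/2}\|w(0)\|_1+C\int_0^te^{-\beta(t-s)/2}(\|w\|+|b|+\sigma)\,ds .\tag{16}$$

## 3 Results for the ac force

Fix $M>0$, and let $\epsilon\le M\delta$, $|P(0)|\le M$ and $0\le\beta\le\delta$, with $\delta$ small. Constants now depend only on $M$. We allow the force to be steady or ramped up:

$$f=\epsilon\,\chi(\delta t)\sin(\delta t+\delta_0),\qquad\chi\equiv1\quad\text{or}\quad\chi(s)=\tfrac12\big[1+\tanh(s-1/\delta)\big].\tag{17}$$

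Solving for $P$ and using the second mean value theorem gives $|P(t)|\le M+4\pi M$ for $t\ge0$. Along complex segments of length $\rho/\delta$, $P$ changes by $O(\rho)$. So (H) holds with $P_*=16M$, $\mu=O(\delta)$ and $R=\rho/\delta$, for a small fixed $\rho$.

Put $d_*=e^{-a\rho/\delta}$. A solution that starts on the dressed kink satisfies Theorem 1 with $d=d_*$. It therefore obeys

$$\dot X=u+O(\delta^2)\qquad\text{for }0\le t\le a\,e^{a\rho/\delta},$$

and for all $t\ge0$ if $\beta\ge d_*/a$.

The same is true of an unperturbed kink with $\Theta(0)=\dot\Theta(0)=0$ under the ramped force, provided $\beta P(0)=0$. Indeed, on the disc $|t|<R$ the functions $f$, $\dot f$ and $\dot P$ are then $O(e^{-2/\delta})$. For $f=0$, $r=0$ and $\beta P=0$, the free kink solves (5). Lemma 1 on that disc shows that the dressed kink at $t=0$ is within $O(e^{-2/\delta})$ of the free one.

### 3.1 Undamped motion

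Let $\beta=0$ and $\chi\equiv1$. A bar denotes the average over the period $T=2\pi/\delta$. We have

$$P(t)=\bar P+\frac{2\pi\epsilon}\delta\cos(\delta t+\delta_0),\qquad\bar P=P(0)-\frac{2\pi\epsilon}\delta\cos\delta_0,$$

so condition (3) says that $\bar P=0$. The dressed kink is $T$-periodic. We define its drift velocity by $V(\bar P)=\bar c$.

**Theorem 2.** *For initial data as in Theorem 1 and $0\le t\le a/d$,*

$$X(t)=Vt+X_{\rm per}(t)+O(d\,t),\tag{18}$$

*where $X_{\rm per}$ is $T$-periodic. The function $V$ is odd and $V'\ge1/C$. Hence $V=0$ if and only if (3) holds. Moreover,*

$$V=\bar u-\overline{\frac{f^2u}{8\gamma^2}\Big[m+\frac{\pi^4}{16}(2-3u^2)\Big]}+O(\delta^3),\qquad m=\frac{\pi^2}8+\frac74\zeta(3)-\frac12 .\tag{19}$$

*Proof.* Integrating the last bound in (15) gives (18).

System (5) is invariant under

$$(P,f,\theta,\omega,c,\lambda)\to-(P,f,\theta,\omega,c,\lambda),\qquad\psi(y)\to2\pi-\psi(-y),\qquad\eta(y)\to-\eta(-y),$$

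with the corresponding change of $r$. Combined with $t\to t+T/2$, this leaves $f$ unchanged and reverses $\bar P$ and $\bar c$. So $V$ is odd.

For small $\rho$, the construction of Sec. 2.1 is holomorphic in $\bar P$ on a fixed complex neighborhood of $[-8M,8M]$. By (7), $V-\bar u=O(\delta^2)$ there. Cauchy's estimate then gives

$$V'=\overline{1/(8\gamma^3)}+O(\delta^2)\ge1/C.$$

Formula (19) is derived in Appendix II. ∎

For $d=d_*$ and $t\le d_*^{-1/2}$, the error in (18) is exponentially small. The theorem thus locates the kink to exponential accuracy after exponentially many periods.

### 3.2 Damped motion

**Theorem 3.** *Let $f$ be either force in (17). Take initial data as in Theorem 1, and let $d/a\le\beta\le\delta$. Then there is a $T$-periodic function $X_{\rm per}$ such that $X(t)-X_{\rm per}(t)\to0$ exponentially as $t\to\infty$.*

*Proof.* By (15), the quadratic terms in (14) are at most $\beta N_0/4$ and $\beta N/4$ when $a$ is small. Then (14) and (16) give

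$$\limsup|b|\le\frac{C\sigma}\beta,\qquad\limsup\|w\|\le\frac{C\sigma}{\beta^2},\qquad\limsup\|w\|_1\le\frac{C\sigma}{\beta^3}\le Ca^4\beta .\tag{20}$$

We compare the solution with its mirror image

$$\tilde\phi(x,t)=2\pi-\phi(-x,t+T/2).$$

Its force, momentum and center are $-f$, $-P$ and $-X$, evaluated at $t+T/2$. We call them $\tilde f,\tilde P,\tilde X$. The differences $\tilde f-f$ and $\tilde P-P$ are $O(e^{-\beta t})$ on discs of radius $R$ about $t$. In this proof, the constants in such decay estimates may depend on $\delta$, $\beta$ and the data.

By symmetry and locality of the construction, the dressed kinks of $\phi$ and $\tilde\phi$ approach each other as $t\to\infty$. We may therefore decompose $\tilde\phi$ about the dressed kink of $\phi$, with center $\tilde X$. The remainders $\tilde w,\tilde b$ also satisfy (20). Since (4) does not contain the force, $\tilde w$ satisfies (9) with the same $O(\sigma)$ residual.

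The difference $\Delta b=b-\tilde b$ obeys

$$\frac{d}{dt}\Delta b=A_0\Delta b+O\big((|b|+|\tilde b|)|\Delta b|\big)+O(e^{-\beta t}).$$

Using $\Pi_0$ as before, we get $\Delta b=O(e^{-\beta t/4})$.

For $W=w-\tilde w$ the residuals cancel, and

$$\dot W=AW+(\kappa-\tilde\kappa)e+\kappa W_y+\big[(\kappa-\tilde\kappa)\tilde w_y+h-\tilde h\big].$$

Let $\nu=\sigma+\|w\|_1+\|\tilde w\|_1+|b|+|\tilde b|$. By (20), $\nu\le Ca^4\beta$ for large $t$. We need three estimates:

$$\begin{aligned}
|\kappa-\tilde\kappa|&\le C\|W\|,\\
\|h-\tilde h\|&\le C(\nu\|W\|+|\Delta b|),\\
|G(e,W)|&\le C(\nu\|W\|+|\Delta b|)+|\tilde P-P| .
\end{aligned}$$

The first follows by differentiating $\langle W_1,K'\rangle=0$. The second is the mean value theorem for $q$. The third comes from subtracting (12) for the two solutions, where the identity for $\tilde w$ has the extra term $P-\tilde P$.

Put $N_W=G(\Pi W,\Pi W)^{1/2}$. Lemma 2(c) and (13) now give, for large $t$,

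$$\|W\|\le CN_W+O(e^{-\beta t/4}),\qquad\dot N_W\le-\tfrac\beta4N_W+O(e^{-\beta t/4}).$$

Thus $W=O(e^{-\beta t/5})$, and

$$\frac d{dt}\big[X(t)+X(t+T/2)\big]=\kappa-\tilde\kappa=O(e^{-\beta t/5}).$$

Integrating over $[t,t+T/2]$ gives $X(t+T)-X(t)=O(e^{-\beta t/5})$. So $X(t+nT)$ converges exponentially as $n\to\infty$, and its limit is $T$-periodic. ∎

## 4 Conclusions

For slow driving, the two kink predictions of [4] are now theorems about the full sG equation, with all radiation included:

i) The relativistic law (2) survives for exponentially many periods without damping, and forever with exponentially weak damping.

ii) The undamped drift velocity vanishes exactly under condition (3), with $u(0)$ defined through the total momentum. Otherwise it is given by (19), whose second term is absent from the collective coordinate theory.

iii) A damped kink started near the dressed kink has exactly zero drift, even though the collective coordinate error could by itself have allowed a drift of order $\delta^2$.

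We have not computed the thresholds on $\delta$, so we make no quantitative claim about the value $\delta=0.1$ simulated in [4]. Nor do we show that the exponential time scale is optimal. Frequencies of order one, where [6] shows that radiation matters on a ring, and breathers are outside the scope of this paper.

Sections 2 and 3 do not use integrability. Their spectral input is that $L_u$ is nonnegative, with a simple isolated zero eigenvalue. An internal mode would simply belong to the range of $\Pi$. We therefore expect the method to extend to other Klein–Gordon kinks under slow driving, in line with the conjecture in [4].

## Appendix I

Here we prove Lemma 2. Let $|u|\le u_*<1$ be the velocity range corresponding to $[-P_*,P_*]$. All estimates are uniform in that range.

**Step 1: the free kink.** Let $A_u$ be the operator $A$ at $z_0(u)$ with $\beta=0$, and put $\Lambda_u=iA_u$. The vectors

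$$e_u=\partial_y(K_u,-uK_u'),\qquad n_u=\partial_u(K_u,-uK_u')$$

satisfy $A_ue_u=0$, $A_un_u=-e_u$ and $G(e_u,n_u)=-8i\gamma^3\ne0$. A subscript $\perp$ denotes the $G$-orthogonal complement of these two vectors.

The form $Q(w,\tilde w)=G(w,\Lambda_u\tilde w)$ is Hermitian, and

$$Q(w,w)=\|w_2+uw_{1y}\|_{L^2}^2+\langle w_1^*,L_uw_1\rangle .$$

It is coercive modulo $e_u$. Hence it is an equivalent scalar product on $Y=(H^1\times L^2)_\perp$.

The equation $A_uw=g$ reduces to

$$w_2=g_1-uw_{1y},\qquad L_uw_1=ug_{1y}-g_2 .$$

It is solvable exactly when $G(e_u,g)=0$, and then $G(e_u,w)=G(n_u,g)$. The free multiple of $e_u$ can be chosen to make $G(n_u,w)=0$. Thus $\Lambda_u$ is an isomorphism from $(H^2\times H^1)_\perp$ onto $Y$, and from $Y$ onto $(L^2\times H^{-1})_\perp$.

Being also $Q$-symmetric, $\Lambda_u$ is self-adjoint on $Y$. Its spectrum avoids an interval $(-2\nu_0,2\nu_0)$, and we take $2\nu_0\le\sqrt{1-u_*^2}$. Interpolation between $Y$ and $(L^2\times H^{-1})_\perp$ gives

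$$\|w\|^2\simeq Q(w,|\Lambda_u|^{-1}w)\qquad\text{on }\mathcal H_\perp .$$

Let $\Pi_u$ be the projection onto the positive spectral subspace, extended by zero on $e_u$ and $n_u$. Since $G(w,w)=Q(w,\Lambda_u^{-1}w)$ on $\mathcal H_\perp$, property (b) holds for $\Pi_u$.

A real $w$ has the form

$$w=\Pi_uw+(\Pi_uw)^*+\alpha e_u+\alpha'n_u .$$

Here $G(e_u,w)$ determines $\alpha'$, and the condition $\langle w_1,K'\rangle=0$ then determines $\alpha$. So (c) also holds for $\Pi_u$ and $e_u$.

**Step 2: perturbed projections.** Let $\mathcal B$ be the Banach algebra of bounded operators $Z$ on $\mathcal H$ that preserve $\mathcal H^1$ and have $[\partial_y,Z]$ bounded on $\mathcal H$. Its norm is $\|Z\|+\|[\partial_y,Z]\|$.

Consider $\Lambda=\Lambda^f_c+Z$ on the domain $\mathcal H^1$, where $Z\in\mathcal B$ and

$$\Lambda_c^fw=i(cw_{1y}+w_2,\ w_{1yy}-w_1+cw_{2y}).$$

This free operator has symbol eigenvalues $\pm\sqrt{1+k^2}-ck$. Its projection $\Pi^f$ onto the upper branch is bounded, commutes with $\partial_y$ and does not depend on $c$. We have $\Lambda_u=\Lambda_u^f+Z_u$ with $Z_u\in\mathcal B$.

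Let $\Gamma$ be the line $\operatorname{Re}s=\nu_0$, oriented downward. By Step 1, on $\Gamma$ the resolvent $(s-\Lambda_u)^{-1}$ is $O(1/|s|)$ on $\mathcal H$. It is therefore $O(1)$ from $\mathcal H$ to $\mathcal H^1$.

By a Neumann series, the same bounds hold for $\mathcal R(s)=(s-\Lambda)^{-1}$ when $(c,Z)$ lies in a fixed complex neighborhood of the pairs $(u,Z_u)$. They also hold for the free resolvent $\mathcal R^f$. Define

$$\Pi(c,Z)=\Pi^f+\frac1{2\pi i}\int_\Gamma\mathcal R(s)Z\mathcal R^f(s)\,ds .$$

Since $[\partial_y,\mathcal R]=\mathcal R[\partial_y,Z]\mathcal R$, the integrand is $O(|s|^{-2})$ in $\mathcal B$. So $\Pi(c,Z)$ is bounded and holomorphic with values in $\mathcal B$.

From $\mathcal RZ\mathcal R^f=\mathcal R-\mathcal R^f$ and $s^{-1}\mathcal R\Lambda=\mathcal R-s^{-1}$ we obtain, on $\mathcal H^1$,

$$\Pi(c,Z)=J\Lambda,\qquad J=\frac1{2\pi i}\int_\Gamma\frac{\mathcal R(s)}s\,ds=O(1).\tag{21}$$

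Thus $\Pi(c,Z)$ commutes with $\Lambda$, and $\Pi(u,Z_u)=\Pi_u$. The resolvent identity on two nearby parallel lines gives

$$J^2=\frac1{2\pi i}\int_\Gamma s^{-2}\mathcal R\,ds .$$

Hence $J^2\Lambda^2=J\Lambda$ on the dense domain of $\Lambda^2$, and $\Pi(c,Z)$ is a projection.

**Step 3: iteration.** We have $iA(t)=\Lambda^f_{c(t)}+Z(t)$, with

$$Z(t)w=i\big(0,\,(1-\cos(\theta+\psi))w_1-\beta w_2\big).$$

By (6), $(c,Z)$ lies in the neighborhood of Step 2 for $t\in D_{R/4}$, and $\dot c,\dot Z=O(\mu)$. Apply Lemma 1 on $D_{R/4}$ with

$$S(t,r)=\Pi(c(t),Z(t)-ir),\qquad B(\Pi,\dot\Pi)=[\dot\Pi,\Pi].$$

This gives projections $\Pi(t)$ on $D_{R/8}$ that commute with $A-r$, where $r=O(\mu)$ and $r=[\dot\Pi,\Pi]+O(\sigma)$. Every differentiable family of projections satisfies $\dot\Pi=[[\dot\Pi,\Pi],\Pi]$. Therefore

$$[A,\Pi]=[r,\Pi]=\dot\Pi+O(\sigma).$$

For real $t$ we have $\Pi=\Pi_{u(t)}+O(\mu)$ and $e=e_{u(t)}+O(\mu)$. So (b) and (c) follow from Step 1.

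It remains to bound $v=\Pi e$. Differentiating (5) in $y$ gives $\dot e=Ae+O(\sigma)$, and hence $\dot v=Av+O(\sigma)$ on $D_{R/8}$. By (21),

$$\|v\|\le C\|(A-r)v\|\le C(\|\dot v\|+\mu\|v\|+\sigma).$$

Absorb the term $\mu\|v\|$ and use Cauchy's estimate. For a large fixed $\ell$ and $\ell<R'\le R/8$,

$$\sup_{D_{R'-\ell}}\|v\|\le\tfrac12\sup_{D_{R'}}\|v\|+C\sigma .$$

Iterating a number of times proportional to $R$ gives $v=O(\sigma)$ on $[0,\infty)$, after decreasing $a_0$.

For $\Pi_0$, apply Lemma 1 in the same way to the Riesz projection of the matrix $i(A_0-r)$ at its eigenvalue near $1$. At $\theta=\beta=0$ and $r=0$ the eigenvector is $(1,-i)$, on which $G$ is positive. ∎

## Appendix II

Here we derive (19) by an averaged variational principle. Let $\beta=0$ and $\chi\equiv1$. All products are bilinear, so the estimates hold for complex $\bar P$ and may be differentiated in $\bar P$ by Cauchy's estimate.

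For $U=(\psi,\eta)$ put $p=-\langle\eta,\psi_y\rangle=P+2\pi\omega$ and

$$H=\int\Big[\tfrac12\eta^2+\tfrac12\psi_y^2+\cos\theta\,(1-\cos\psi)+\sin\theta\,(\sin\psi-\psi+2\pi\mathbf 1_{y>0})\Big]dy .$$

Up to $O(\sigma)$, the dressed kink satisfies Hamilton's equations for $H-cp$. The functions $\theta$ and $\omega$ do not depend on $\bar P$. An integration by parts in time therefore shows that

$$\mathcal E(\bar P)=\overline{H-\langle\eta,\psi_t\rangle}\qquad\text{satisfies}\qquad\frac{d\mathcal E}{d\bar P}=\bar c+O(\sigma).\tag{22}$$

Write $U=U_0+U_1$, where $U_0=(\psi_0,\eta_0)$ is the free kink of momentum $p$. By (5)–(7), $U_1=O(\delta)$ and $\partial_tU_1=O(\delta^2)$. Also $\theta=f+O(\delta^3)$ and $\omega=\dot f+O(\delta^4)$, and the velocity of $U_0$ differs from $u$ and from $c$ by $O(\delta^2)$.

Since $U$ and $U_0$ have the same momentum, the free energy has no term linear in $U_1$ beyond those absorbed in $Q$. The terms in $\theta$ alone and $\langle\eta_0,\psi_{0t}\rangle$ vanish at first order by parity. With $v=\eta_1+u\psi_{1y}$ we find

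$$\mathcal E=\overline{\sqrt{64+p^2}-\frac{2f^2}\gamma+\frac12\langle v,v\rangle-\langle\psi_{0t},v\rangle+\frac12\langle\psi_1,L_u\psi_1\rangle-f\langle s,\psi_1\rangle}+O(\delta^3),$$

where $fs=f(1-\cos\psi_0)+u\psi_{0ty}-\eta_{0t}$ to leading order.

Put $\xi=\gamma y$ and use $d(\gamma u)/dt=-\pi f/4$. To leading order,

$$\psi_{0t}=-\frac{\pi fu}{4\gamma}\,\xi K'(\xi),\qquad s=s_0-\frac\pi4u^2(K'+2\xi K''),\qquad s_0=2\operatorname{sech}^2\xi-\frac\pi2\operatorname{sech}\xi .$$

Note that $s$ is orthogonal to $K'$. System (5) gives $v=\psi_{0t}+O(\delta^2)$ and $L_u\psi_1=fs+O(\delta^2)$. The last four terms in $\mathcal E$ therefore sum to

$$-\frac12\langle\psi_{0t},\psi_{0t}\rangle-\frac{f^2}{2\gamma}\int s\,L_0^{-1}s\,d\xi+O(\delta^3).$$

We use $L_0(\xi^2K')=-2(K'+2\xi K'')$ and the integrals

$$\int\xi^2K'^2\,d\xi=\frac{2\pi^2}3,\qquad\int s_0\,\xi^2K'\,d\xi=\frac{\pi^3}3-4\pi .$$

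With $I=\int s_0L_0^{-1}s_0\,d\xi$, they give

$$\langle\psi_{0t},\psi_{0t}\rangle=\frac{\pi^4f^2u^2}{24\gamma^3},\qquad\int s\,L_0^{-1}s\,d\xi=I+\Big(\frac{\pi^4}{12}-\pi^2\Big)u^2+\frac{\pi^4}{24}u^4 .$$

Integrating by parts in time, we also have

$$\overline{\sqrt{64+p^2}}=\overline{8\gamma+2\pi u\dot f}+O(\delta^3)=\overline{8\gamma+\frac{\pi^2f^2}{2\gamma^3}}+O(\delta^3).$$

Collecting terms,

$$\mathcal E=\overline{8\gamma+\frac{f^2}\gamma\Big(m-\frac{\pi^4}{16}u^2\Big)}+O(\delta^3),\qquad m=\frac{\pi^2}2-2-\frac I2 .\tag{23}$$

At $u=0$, the constant $m$ is a linear response coefficient of the kind studied by Trullinger [12].

To evaluate $I$, expand $s_0$ in the eigenfunctions $(k+i\tanh\xi)e^{ik\xi}/\sqrt{2\pi(1+k^2)}$ of $L_0$. This gives

$$I=\frac\pi2\int_{-\infty}^\infty\frac{k^4\,dk}{(1+k^2)^2\sinh^2(\pi k/2)} .$$

Shift the contour to $\operatorname{Im}k=2j+1$ and let $j\to\infty$. The shifted integral tends to $-4/\pi$. The residue at $k=i$ is $-3i/4$, and the residue at $k=2in$ is $128\,i\,n^3/[\pi^2(4n^2-1)^3]$. Partial fractions give

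$$\sum_{n\ge1}\frac{n^3}{(4n^2-1)^3}=\frac{7\zeta(3)+2}{256},$$

so that

$$I=\frac34\pi^2-\frac72\zeta(3)-3 .$$

This yields the value of $m$ in (19). Finally, differentiate (23) using $d\gamma/dP=u/8$ and insert the result in (22). This proves (19). ∎
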